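# A short elliptic proof of the Ge–Wang–Wei theorem on the σ₂-Yamabe constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Wang and Wei proved that if the σ₂-Yamabe quotient has a positive infimum over the conformal metrics of positive scalar curvature, then this infimum is attained by a metric with σ₂ > 0. They use a nonlocal fully nonlinear flow to reduce the statement to the classical σ₂-Yamabe theorem. We replace the flow by one elliptic continuity path, which needs a single maximum-principle estimate. The same estimate gives a short proof of the classical theorem, so the complete argument uses no flow and no subcritical approximation.

## 1. Introduction

Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge5$, and put $m=n-4$. For a metric $g$, let $\sigma_k(g)$ be the $k$-th elementary symmetric function of the eigenvalues of the Schouten tensor
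$$A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\Big).$$
Thus $\sigma_1(g)=R_g/(2(n-1))$. Set
$$\mathcal C_1=\{g\in[g_0]:\sigma_1(g)>0\},\qquad \mathcal C_2=\{g\in\mathcal C_1:\sigma_2(g)>0\},$$
$$E(g)=\int_M\sigma_2(g)\,dv_g,\qquad V(g)=\int_M dv_g,\qquad Y=\inf_{\mathcal C_1}\frac{E}{V^{m/n}},\qquad \bar Y=\inf_{\mathcal C_2}\frac{E}{V^{m/n}}.$$

We give a new proof of the following theorem.

**Theorem 1** (Ge–Wang–Wei [GWW1, Theorem 1.1]). *Assume $\mathcal C_1\neq\emptyset$. If $Y>0$, then $Y$ is attained by a metric in $\mathcal C_2$ with constant $\sigma_2$-curvature, and $Y=\bar Y$. Conversely, if $\mathcal C_2\ne\emptyset$, then $Y>0$.*

### Previous work

The corresponding result inside $\mathcal C_2$ is classical. It was proved with parabolic flows by Guan–Wang [GuW1, GuW2], Ge–Wang [GeW] and Sheng–Trudinger–Wang [STW].

**Theorem 2.** *If $\mathcal C_2\neq\emptyset$, then $\bar Y$ is attained by a metric in $\mathcal C_2$ with constant $\sigma_2$-curvature. In particular, $\bar Y>0$.*

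The only proof of Theorem 1 known to me is the one in [GWW1]. It introduces subcritical functionals and a flow with two nonlocal terms. It proves local parabolic $C^2$ estimates, and then a positive lower bound for the scalar curvature by a second maximum-principle argument. It deduces convergence of the flow, passes to the critical exponent, and quotes Theorem 2. For the converse it quotes a further theorem of Ge–Lin–Wang [GLW].

The sequel [GWW2] treats locally conformally flat manifolds, again by flows. Wu [W] identifies the minimizers in Einstein conformal classes, using an earlier existence theorem.

### What is new

We derive both directions of Theorem 1 from one deformation statement.

**Proposition 3.** *Assume that $Y>0$ or that $\mathcal C_2\ne\emptyset$. For every $g\in\mathcal C_1$ and $\varepsilon>0$ there is $\tilde g\in\mathcal C_2$ such that*
$$\tilde g\ge g\ \text{ pointwise},\qquad E(\tilde g)\le E(g)+\varepsilon .$$

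To prove it we solve
$$\sigma_2(W_u)+t\,\sigma_1(W_u)=fe^{Ku},$$
where $W_u$ is the Schouten tensor of $e^{-2u}g$, and let $t$ decrease to $0$. The equation itself keeps the scalar curvature positive. The metric grows along the path, and this monotonicity bounds the increase of $E$ by $O(1/K)$.

Sections 2 and 3 prove Proposition 3 and deduce Theorem 1 from Theorem 2. These two sections replace the entire argument of [GWW1], including its appeal to [GLW]. They use only the standard elliptic theory in [GT].

A reader who accepts Theorem 2, as [GWW1] does, can stop there. Section 4 removes that dependence as well: it proves Theorem 2 from our estimate, the solution of the ordinary Yamabe problem, and the Liouville theorem of Li and Li.

Several ingredients have antecedents. Continuity methods starting from positive scalar curvature were used to produce metrics in $\mathcal C_2$ by Gursky–Viaclovsky [GV]; see also [DN]. The ellipticity of $\sigma_2+t\sigma_1$ outside the cone $\Gamma_2$ is exploited in [GLW, GZ, CGH]. The test function in Lemma 4 is that of S. Chen [C]. The large exponent $K$ is suggested by Berman's approximation of envelopes [B]. The new point is the monotonicity formula (10), which turns an existence method into a sharp comparison of energies.

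## 2. The equation and its estimate

Fix any background metric $g\in[g_0]$ and write $A=A_g$. Norms, traces, derivatives and integrals refer to $g$ unless otherwise indicated. The Schouten tensor of $g_u=e^{-2u}g$, and its linearization in $u$, are
$$W=W_u=A+\nabla^2u+du\otimes du-\tfrac12|du|^2g,$$
$$W'[\varphi]=\nabla^2\varphi+du\otimes d\varphi+d\varphi\otimes du-\langle du,d\varphi\rangle g .$$
We have $\sigma_k(g_u)=e^{2ku}\sigma_k(W_u)$, and so $E(g_u)=\int e^{-mu}\sigma_2(W_u)$.

For a symmetric tensor $X$ we have $2\sigma_2(X)=(\operatorname{tr}X)^2-|X|^2$. The derivative of $\sigma_2$ at $X$ is $T(X)=(\operatorname{tr}X)g-X$. The contracted Bianchi identity says that $\operatorname{div}T(A)=0$. This gives the first variation formula [V]
$$\frac d{dt}E(g_{u_t})=-m\int e^{-mu}\sigma_2(W_u)\,\dot u. \tag{1}$$
Indeed, since the background is arbitrary, it suffices to check (1) at $u=0$, where it follows from $\int\langle T(A),\nabla^2\dot u\rangle=0$.

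On the cone $\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}=\{\operatorname{tr}X>|X|\}$, the tensor $T(X)$ is positive definite. Hence $\sigma_2(X+Z)=\sigma_2(X)+\langle T(X),Z\rangle+\sigma_2(Z)\ge\sigma_2(X)$ for $X\in\Gamma_2$ and $Z\ge0$. In particular,
$$\text{if } g_v\in\mathcal C_2,\text{ then }\ \sigma_2(W_u)\ge\sigma_2(W_v)\ \text{ at every minimum point of } u-v. \tag{2}$$

For a constant $t\ge0$ and a function $h>0$, consider the equation
$$\sigma_2(W)+t\,\sigma_1(W)=\tfrac12h^2,\qquad \sigma_1(W)>0. \tag{3}$$
Put $S=\sigma_1(W)+t$. Completing the square shows that (3), *including its inequality*, is equivalent to
$$S=\sqrt{|W|^2+t^2+h^2}. \tag{4}$$
The derivative of $\sigma_2(W)+t\sigma_1(W)$ with respect to $W$ is $P=Sg-W$. By (4),
$$P>0,\qquad \operatorname{tr}P=(n-1)S+t\ge h. \tag{5}$$

**Regularity.** The difference of the two sides of (4) is concave in $\nabla^2u$. Its derivative $P/S$ has eigenvalues in $[h^2/(2S^2),\,2]$. So if $t$ is bounded and $u$ and $\log h$ are locally bounded in $C^2$, the Evans–Krylov theorem [GT, Theorem 17.14] bounds $u$ locally in $C^{2,\alpha}$ for some $\alpha>0$. Limits of such solutions satisfy (4), so they again have $\sigma_1(W)>0$. When $h$ is a smooth function of $(x,u)$, Schauder theory gives smoothness and bounds on all higher derivatives.

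For a function $\varphi$, write
$$N(\varphi)=\max_M\big(1+|d\varphi|^2+|\nabla^2\varphi|\big).$$

**Lemma 4.** *Let $u\in C^\infty(M)$ solve (3) with $0\le t\le t_0$, and put $b=1+\max h$. Then*
$$N(u)^2\le C\,b\,\big(b+N(\log h)\big),$$
*where $C$ depends only on $(M,g)$ and $t_0$.*

*Proof.* Put
$$G=\Delta u+|du|^2,\qquad H=1+|du|^2+|\nabla^2u|,\qquad D=\Delta+2\nabla_{\nabla u}.$$
Since $0<\sigma_1(W)=\sigma_1(A)+\Delta u-\frac{n-2}2|du|^2$, we have
$$H\le C(1+|\nabla^2u|). \tag{6}$$

Differentiate the definition of $W$ and commute derivatives. The terms containing the curvature of $g$ or its derivatives are $O(H)$, so
$$\Delta W=W'[\Delta u]+2(\nabla^2u)^2-|\nabla^2u|^2g+O(H),$$
$$2\nabla_{\nabla u}W=W'\big[|du|^2\big]-2(\nabla^2u)^2+O(H).$$
Here $(\nabla^2u)^2$ is the matrix square. Adding the two identities gives
$$DW=W'[G]-|\nabla^2u|^2g+O(H).$$
At a maximum point $x_0$ of $G$ we have $W'[G]=\nabla^2G\le0$. Therefore
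$$\langle P,DW\rangle\le\big(CH-|\nabla^2u|^2\big)\operatorname{tr}P\qquad\text{at }x_0. \tag{7}$$

Next apply $\frac12D$ to $S^2=|W|^2+t^2+h^2$. By (4) and Cauchy–Schwarz, $|dS|^2\le|\nabla W|^2+|dh|^2$. Using (5), we get
$$\langle P,DW\rangle=h\,Dh+|\nabla W|^2+|dh|^2-|dS|^2\ge-|Dh|\operatorname{tr}P. \tag{8}$$
Moreover,
$$|Dh|=h\,\big|\Delta\log h+|d\log h|^2+2\langle du,d\log h\rangle\big|\le Cb\,\big(H+N(\log h)\big).$$
Combining this with (6), (7) and (8) gives $H^2\le Cb\,(H+N(\log h))$ at $x_0$. Hence
$$H(x_0)^2\le Cb\,\big(b+N(\log h)\big).$$

Finally, at every point of $M$,
$$\sigma_1(W)+\tfrac n2|du|^2=G+\sigma_1(A)\le CH(x_0).$$
Both terms on the left are nonnegative, and $|W|\le\sigma_1(W)+t_0$ by (4). Thus $N(u)\le CH(x_0)$. ∎

## 3. The deformation and the proof of Theorem 1

*Proof of Proposition 3.* Take the given metric $g\in\mathcal C_1$ as background. Since $\sigma_1(A)>0$, we can choose $t_0>0$, and then $K>m$, so that
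$$f:=\sigma_2(A)+t_0\,\sigma_1(A)>0,\qquad \frac m{K-m}\int f\le\varepsilon .$$
For $t\in[0,t_0]$ consider
$$\sigma_2(W_u)+t\,\sigma_1(W_u)=fe^{Ku},\qquad\sigma_1(W_u)>0. \tag{9}$$
This is (3) with $h^2=2fe^{Ku}$. At $t=t_0$ it has the solution $u=0$.

At any solution the linearized operator is
$$L\varphi=\langle P,W'[\varphi]\rangle-Kfe^{Ku}\varphi .$$
It is elliptic and has a negative zeroth-order coefficient, so $L:C^{2,\alpha}\to C^\alpha$ is invertible. The implicit function theorem gives a $C^1$ branch of smooth solutions $u_t$, with $u_{t_0}=0$, on a maximal interval $I\subset[0,t_0]$ containing $t_0$. Constants below may depend on $g,t_0,K$, but not on $t$.

**Step 1: monotonicity.** Differentiating (9) in $t$ gives $L\dot u=-\sigma_1(W)<0$. At a minimum point of $\dot u$ we have $L\dot u\ge-Kfe^{Ku}\dot u$. Hence $\dot u>0$ everywhere, and so $u_t\le0$ for $t\in I$.

By (1) and (9),
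$$\frac d{dt}\left[E(g_{u_t})+\frac m{K-m}\int fe^{(K-m)u_t}\right]=m\,t\int e^{-mu}\sigma_1(W)\,\dot u\ \ge\ 0. \tag{10}$$
Comparing with $t=t_0$, we obtain
$$E(g_{u_t})\le E(g)+\varepsilon\qquad(t\in I). \tag{11}$$

**Step 2: derivative bounds.** Since $u_t\le0$, we have $h\le C$. Also $\log h=\frac12\log(2f)+\frac K2u_t$, so $N(\log h)\le CN(u_t)$. Lemma 4 gives $N(u_t)^2\le CN(u_t)$, that is, $N(u_t)\le C$.

**Step 3: a lower bound for $u_t$.** By Step 2 the oscillation of $u_t$ is bounded, so it suffices to bound $\max u_t$ from below.

If $Y>0$, this follows from (11), because
$$Y\,e^{-m\max u_t}\,V(g)^{m/n}\le Y\,V(g_{u_t})^{m/n}\le E(g_{u_t})\le E(g)+\varepsilon .$$
If instead $\mathcal C_2\ne\emptyset$, fix $g_v\in\mathcal C_2$. At a minimum point of $u_t-v$, (9) and (2) give
$$fe^{Ku_t}\ge\sigma_2(W_{u_t})\ge\min_M\sigma_2(W_v)>0,$$
which again bounds $\max u_t$ from below.

**Step 4: conclusion.** The functions $u_t$ are bounded in $C^2$, hence in every $C^k$ by the regularity statement in Section 2. Being monotone in $t$, they converge smoothly as $t\downarrow t_*=\inf I$ to a solution of (9) at $t_*$. The implicit function theorem applies at this solution and continues the branch. By maximality, $I=[0,t_0]$.

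Let $\tilde g=g_{u_0}$. Equation (9) at $t=0$ shows that $\tilde g\in\mathcal C_2$. Step 1 gives $\tilde g\ge g$ and $E(\tilde g)\le E(g)+\varepsilon$. ∎

*Proof of Theorem 1.* Assume $Y>0$ or $\mathcal C_2\ne\emptyset$. Given $g\in\mathcal C_1$ and $\varepsilon>0$, take $\tilde g\in\mathcal C_2$ from Proposition 3. Then $0<E(\tilde g)\le E(g)+\varepsilon$ and $V(\tilde g)\ge V(g)$, so
$$\bar Y\le\frac{E(\tilde g)}{V(\tilde g)^{m/n}}\le\frac{E(g)+\varepsilon}{V(g)^{m/n}} .$$
Thus $\bar Y\le Y$. The reverse inequality holds because $\mathcal C_2\subset\mathcal C_1$. Under either hypothesis we have shown
$$\mathcal C_2\ne\emptyset\qquad\text{and}\qquad Y=\bar Y. \tag{12}$$
By Theorem 2, this common value is positive and is attained by a metric in $\mathcal C_2$ with constant $\sigma_2$-curvature. ∎

## 4. An elliptic proof of Theorem 2

Fix a background metric $g\in\mathcal C_2$. We may use (12), whose proof did not involve Theorem 2. We quote two results, both of which are also used in [STW].

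- **Yamabe problem** (Yamabe, Trudinger, Aubin, Schoen; see [LP]). If $\mathcal C_1\neq\emptyset$, then $[g_0]$ contains a unit-volume metric whose scalar curvature is a positive constant, no larger than that of the round $n$-sphere of unit volume.
- **Liouville theorem** (Li–Li [LL]). Let $u\in C^2(\mathbb R^n)$, and suppose that $e^{-2u}|dy|^2$ has $\sigma_1>0$ and constant positive $\sigma_2$. Then this metric is isometric to a round sphere minus a point.

We improve a minimizing sequence by inverse iteration for a nonlinear eigenvalue problem. That eigenvalue problem is known (see [GLW, DN]), and so are energy identities like the next one (see [GLW]). We prove what we need. For inverse iteration in the Monge–Ampère setting, compare [AK].

### 4.1. An integral identity

**Lemma 5.** *For every background metric $g$ and every smooth $w$,*
$$E(g_w)=\int e^{-mw}\Big[\sigma_2(A)+\frac m6\big(2T(A)+T(W_w)\big)(\nabla w,\nabla w)+\frac{m(n-1)}{24}|dw|^4\Big].$$

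*Proof.* Put
$$W=W_w,\quad X=W-A,\quad a=|dw|^2,\quad p=T(A)(\nabla w,\nabla w),\quad q=T(W)(\nabla w,\nabla w).$$
Write $\simeq$ for equality after integration against $e^{-mw}dv_g$.

The tensor $T(A)$ is divergence free for $g$, and $T(W)$ is divergence free for $g_w$. The $g_w$-Hessian of $w$ is $\nabla^2w+2\,dw\otimes dw-ag$. Hence
$$\langle T(A),\nabla^2w\rangle\simeq mp,\qquad\langle T(W),\nabla^2w+2\,dw\otimes dw-ag\rangle\simeq0 .$$
Since $\operatorname{tr}T=(n-1)\sigma_1$, it follows that
$$2\sigma_2(W)-2\sigma_2(A)=\langle T(A)+T(W),X\rangle\simeq(m+1)p-q+\tfrac{n-1}2\,a\operatorname{tr}X .$$

Integrating $\operatorname{div}(e^{-mw}a\nabla w)$ gives $a\operatorname{tr}X+2X(\nabla w,\nabla w)\simeq\frac m2a^2$. Also $q-p=a\operatorname{tr}X-X(\nabla w,\nabla w)$. Therefore $a\operatorname{tr}X\simeq\frac23(q-p)+\frac m6a^2$. Substituting this in the previous display proves the lemma. ∎

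If $g_w\in\mathcal C_2$, all three terms in Lemma 5 are nonnegative. With $z=e^{-mw/4}$, the Sobolev inequality gives
$$E(g_w)\ge c\,\|z\|_{W^{1,4}}^4\ge c'\|z\|_{L^{4n/m}}^4=c'\,V(g_w)^{m/n}.$$
Thus $\bar Y>0$. Applying Lemma 5 with background $g_u$ and function $w-u$, we also obtain
$$E(g_w)\ge\int e^{-mw}\sigma_2(W_u)\qquad\text{whenever }g_u,g_w\in\mathcal C_2. \tag{13}$$

### 4.2. One step of the iteration

Let $\mathcal A$ be the set of smooth $w$ with $g_w\in\mathcal C_2$, $V(g_w)=1$ and $E(g_w)\le\bar Y+1$. Put
$$B(w)=\max_Me^{-2w},\qquad\delta(u,w)=\frac mn e^{-nu}+\frac4ne^{-nw}-e^{-mu-4w}.$$
For $w\in\mathcal A$ we have $B(w)\ge V(g)^{-2/n}$. By strict convexity of the exponential, $\delta\ge0$, with equality exactly where $u=w$.

**Lemma 6.** *There is a constant $C_1=C_1(M,g)$ with the following property. For every $w\in\mathcal A$ there are $u\in\mathcal A$ and $\lambda>0$ such that*
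$$\sigma_2(W_u)=\lambda e^{-4w}, \tag{14}$$
$$\bar Y\le E(g_u)=\lambda\Big(1-\int\delta(u,w)\Big)\le\lambda\le E(g_w), \tag{15}$$
$$N(u)\le\tfrac14N(w)+C_1B(w). \tag{16}$$

*Proof.* For $s\in[0,1]$ let $f_s=(1-s)\sigma_2(A)+se^{-4w}$. We solve
$$\sigma_2(W_u)=\lambda f_s,\qquad g_u\in\mathcal C_2,\qquad\int u=0$$
for the pair $(u,\lambda)$, starting from $(0,1)$ at $s=0$.

The linearization is $(\varphi,\mu)\mapsto\langle P,W'[\varphi]\rangle-\mu f_s$, acting on pairs with $\int\varphi=0$. It is Fredholm of index zero. For a pair in its kernel, $\langle P,W'[\varphi]\rangle$ does not change sign, so the strong maximum principle gives $\varphi=0$ and then $\mu=0$. Hence the set of solvable $s$ is open.

By (2), $\lambda f_s\ge\sigma_2(A)$ at a minimum of $u$, and $\lambda f_s\le\sigma_2(A)$ at a maximum of $u$. So $\lambda$ stays in a compact subset of $(0,\infty)$. Lemma 4 and the condition $\int u=0$ then bound $u$ in $C^2$. By regularity, the set of solvable $s$ is closed. This solves (14).

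Adding a constant to $u$ does not change $W_u$, so we may arrange $V(g_u)=1$. Then
$$E(g_u)=\lambda\int e^{-mu-4w}=\lambda\Big(1-\int\delta(u,w)\Big),$$
while (13) gives $E(g_w)\ge\lambda\int e^{-nw}=\lambda$. This proves (15) and shows that $u\in\mathcal A$.

Finally, apply Lemma 4 with $t=0$ and $h=\sqrt{2\lambda}\,e^{-2w}$. Since $\lambda\le\bar Y+1$, we have $b\le CB(w)$. Also $N(\log h)\le4N(w)$. Hence $N(u)^2\le CB(w)\,(B(w)+N(w))$, and Young's inequality gives (16). ∎

### 4.3. Proof of Theorem 2

Start with any $w\in\mathcal A$. If $N(w)>4C_1B(w)$, replace $w$ by the function $u$ of Lemma 6. This does not increase $E$, and by (16) it at least halves $N$. Since $N\ge1$, after finitely many replacements we have $N(w)\le4C_1B(w)$.

Apply this to each term of a minimizing sequence. We obtain $w_j\in\mathcal A$ with $E(g_{w_j})\to\bar Y$ and $N(w_j)\le4C_1B(w_j)$. Let $(u_j,\lambda_j)$ be given by Lemma 6 for $w_j$. By (15), (16) and $\bar Y>0$,
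$$\lambda_j\to\bar Y,\qquad\int\delta(u_j,w_j)\to0,\qquad N(u_j)+N(w_j)\le6C_1B(w_j). \tag{17}$$
We pass to subsequences freely. There are two cases.

**Case 1: $B(w_j)$ is bounded.** By (17) and the volume normalization, $u_j$ and $w_j$ are bounded in $C^2$. By (14) and regularity, $u_j$ is bounded in $C^{2,\alpha}$. So $u_j\to u$ in $C^2$, with $u\in C^{2,\alpha}$, and $w_j\to w$ in $C^1$.

By (17), $\delta(u,w)=0$, so $u=w$. Thus $\sigma_2(W_u)=\bar Ye^{-4u}$ and $\sigma_1(W_u)>0$, and $u$ is smooth. The metric $g_u\in\mathcal C_2$ has volume one and $\sigma_2(g_u)\equiv\bar Y$. It is the required minimizer.

**Case 2: $B(w_j)\to\infty$.** Let $x_j$ be a minimum point of $w_j$, and put $r_j=B(w_j)^{-1/2}=e^{w_j(x_j)}$. Use the coordinates $y\mapsto\exp_{x_j}(r_jy)$ and the background metrics $r_j^{-2}g$, which converge locally smoothly to the Euclidean metric. Put
$$\hat u_j=u_j-\log r_j,\qquad\hat w_j=w_j-\log r_j .$$
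This rescaling preserves the metrics $g_{u_j}$ and $g_{w_j}$, equation (14), and the measure $\delta\,dv$.

By (17), the first and second derivatives of $\hat u_j$ and $\hat w_j$ are bounded. Since $\hat w_j(0)=0$, the functions $\hat w_j$ are locally bounded. The numbers $\hat u_j(0)$ are bounded too. Otherwise $|\hat u_j|\to\infty$ uniformly on the unit ball, so $\delta(\hat u_j,\hat w_j)$ would stay above a positive constant there, contrary to (17).

As in Case 1, $\hat u_j$ and $\hat w_j$ now converge locally to the same function $u$ on $\mathbb R^n$, the former in $C^2$. The metric $e^{-2u}|dy|^2$ has $\sigma_1>0$, $\sigma_2\equiv\bar Y$ and volume $V_\infty\le1$. By the Liouville theorem it is a round sphere minus a point. Let $\Lambda$ be the $\sigma_2$-curvature of the round sphere of unit volume. By scaling,
$$\Lambda=\bar Y\,V_\infty^{4/n}\le\bar Y .$$

Now let $g_*\in\mathcal C_1$ be the unit-volume solution of the Yamabe problem quoted above. The inequality $\sigma_2\le\frac{n-1}{2n}\sigma_1^2$ holds for every symmetric tensor, with equality for the Schouten tensor of a round sphere. Therefore $\sigma_2(g_*)\le\Lambda$ pointwise. Together with (12), this gives
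$$\sigma_2(g_*)\le\Lambda\le\bar Y=Y\le\int_M\sigma_2(g_*)\,dv_{g_*}\qquad\text{at every point of }M.$$
Since $V(g_*)=1$, we conclude that $\sigma_2(g_*)\equiv\bar Y>0$. So $g_*$ lies in $\mathcal C_2$ and is the required minimizer. ∎
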